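\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Multi-fluid flows with capillarity]{Well-posedness of inviscid multi-fluid flows with capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the inviscid single-pressure multi-fluid equations with capillarity are locally well posed on $\TT^d$, $d\ge2$. The number of phases, their vorticities and their relative velocities are arbitrary. The volume fractions lie in $H^{s+1}$ and the velocities in $H^s$, with $s>\frac d2+1$ for Korteweg energies and $s>\frac d2+2$ for general elliptic energies such as the area. This establishes, for the nonlinear equations in several dimensions, the assertion of Ramshaw and Trapp that surface tension removes the ill-posedness of the two-fluid model.
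\end{abstract}
\maketitle

\section{Introduction}

This paper concerns $N$ inviscid fluids that share the torus $\TT^d$, $d\ge2$, and move through one another. The $j$-th fluid has a constant density $\rho_j>0$, occupies a fraction $\alpha_j(t,x)>0$ of the volume, and has its own velocity $u_j(t,x)\in\RR^d$. The equations of motion are
\begin{equation}\tag{M}
\begin{cases}
\p_t\alpha_j+\dv(\alpha_ju_j)=0,\\
\rho_j(\p_tu_j+u_j\cdot\nabla u_j)+\nabla(p_j+\mu_j)=f_j(\alpha,\nabla\alpha,u),
\end{cases}\qquad j=1,\dots,N.
\end{equation}
The fluids fill the space and have a common pressure, that is, $\sum_j\alpha_j=1$ and $p_1=\dots=p_N$. We write these conditions as
\begin{equation}\tag{C}
\alpha(t,x)\in\CA=(\alpha^*+E)\cap(0,\infty)^N,\qquad p(t,x)\in E^\perp,
\end{equation}
where $E=\{a\in\RR^N:\sum_ja_j=0\}$ and $\alpha^*=(\frac1N,\dots,\frac1N)$. In fact $E$ may be any nonzero subspace of $\RR^N$, and $\alpha^*$ any point with positive entries. The choice $E=\RR^N$ gives $p=0$ and describes barotropic compressible mixtures.

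The $f_j$ are arbitrary smooth functions. They may represent gravity, drag or an interfacial pressure correction. The capillary pressures $\mu_j$ derive from an energy $\int W(\alpha,\nabla\alpha)\,dx$, where $W(\alpha,\zeta)$ is smooth for $\alpha\in(0,\infty)^N$ and $\zeta=(\zeta_1,\dots,\zeta_d)\in(\RR^N)^d$:
\[
\mu=W_\alpha(\alpha,\nabla\alpha)-\sum_l\p_l\big(W_{\zeta_l}(\alpha,\nabla\alpha)\big).
\]
Our only structural assumption is the ellipticity condition
\begin{equation}\tag{H}
\sum_{l,l'}\xi_l\xi_{l'}\,W_{\zeta_l\zeta_{l'}}(\alpha,\zeta)a\cdot a>0
\quad\text{for }\alpha\in\CA,\ \zeta\in E^d,\ 0\ne\xi\in\RR^d,\ 0\ne a\in E.
\end{equation}
It holds for Korteweg energies $\frac12\sum_j\kappa_j(\alpha)|\nabla\alpha_j|^2+F(\alpha)$ with $\kappa_j>0$ and any $F$. It also holds for the area $\sum_{j<N}\sigma_j(1+|\nabla(\alpha_1+\dots+\alpha_j)|^2)^{1/2}$, $\sigma_j>0$, of the interfaces between $N$ layers stacked in a channel. We put
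\[
\ell=1\ \text{ if $W$ is a polynomial of degree two in $\zeta$},\qquad \ell=2\ \text{ otherwise}.
\]

For $N=2$ and $W=0$, (M, C) is the basic incompressible two-fluid model of multiphase flow, and it has long been known to be ill posed \cite{SW}. Indeed, for $W=\frac\sigma2|\nabla\alpha_1|^2$ and $f=0$, the waves $e^{i(\tau t+\xi\cdot x)}$ that perturb the fractions of a constant state satisfy
\[
\frac{\rho_1}{\alpha_1}(\tau+u_1\cdot\xi)^2+\frac{\rho_2}{\alpha_2}(\tau+u_2\cdot\xi)^2=\sigma|\xi|^4 .
\]
If $\sigma=0$, they grow at a rate proportional to $|(u_1-u_2)\cdot\xi|$. This is the Kelvin--Helmholtz instability; see \cite{Ba} for a nonlinear version. If $\sigma>0$, the growth rate is bounded. From a linear analysis of this kind in one dimension, Ramshaw and Trapp \cite{RT} concluded in 1978 that surface tension yields a properly posed problem, and the model is used on this basis \cite{FRL}. A bound on the growth rate at constant states does not settle the matter, because (M) is a quasilinear system of Schr\"odinger type, for which lower order terms can destroy well-posedness. To our knowledge no nonlinear existence theorem for an unrestricted relative velocity has been available in more than one dimension, even for two phases.

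We prove that under (H) the problem (M, C) is locally well posed in the sense of Hadamard for
\[
(\alpha,u)\in H^{s+1}\times H^s,\qquad s>\tfrac d2+\ell .
\]
The precise statement is Theorem \ref{T:main}. Neither smallness nor irrotationality is assumed, and there is no stability condition on $u_i-u_j$. For $\ell=1$ the range of $s$ is the same as for the incompressible Euler equations. These are a special case (take $f=0$, $\alpha$ constant, and equal densities and velocities), and they are ill posed at $s=\frac d2+1$ \cite{BL}. We do not claim that the range is optimal for $\ell=2$, and we do not treat walls or vanishing fractions. The computations in \cite{LC} indicate that solutions can break down in finite time.

Earlier existence theorems for inviscid flows with several velocities restrict the shear. For two layers under a rigid lid without surface tension we refer to Guyenne, Lannes and Saut \cite{GLS} and to Bresch and Renardy \cite{BR}. Bianchini and Natalini \cite{BN} treat a mixture model in two dimensions, and Monjarret \cite{Mo} treats several layers with a free surface. Duch\^ene, Israwi and Talhouk \cite{DIT} include surface tension in one-dimensional two-layer models, again under a condition on the shear. With viscosity and capillarity, global weak solutions of a compressible two-fluid model were constructed in \cite{BDGG}.

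The case $N=1$, $E=\RR$ is the Euler--Korteweg system. Its well-posedness for $s>\frac d2+1$ is due to Benzoni-Gavage, Danchin and Descombes \cite{BDD} on $\RR^d$, and to Berti, Maspero and Murgante \cite{BMM} for irrotational flows on $\TT^d$. In \cite{BDD} the loss of derivatives is removed by scalar weights. For several fluids the capillary operator is a matrix whose eigenvalues may cross, and it does not commute with transport by $N$ different velocities. Moreover, the pressure has the same order as the capillary force.

Our proof rests on an $H^1\times L^2$ estimate for the linearized system. After a weighted Hodge decomposition in each phase, the gradient parts form a canonical Hamiltonian system up to bounded errors. Its Hamiltonian is indefinite without capillarity, and is coercive modulo lower order terms under (H). This uses the comparison of orders between the destabilizing and the capillary terms that Shatah and Zeng \cite{SZ} made for vortex sheets, and as they do we estimate the vorticity separately. The linear estimate is applied to time derivatives only, and spatial regularity is recovered by ellipticity, a device familiar from \cite{DH}. Fractional $s$ and continuous dependence are then reached by the method of Bona and Smith \cite{BS} with frequency envelopes \cite{IT}.

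Section 2 solves for the pressure. Section 3 describes the geometry of the problem and proves the linear estimate. Section 4 contains the nonlinear estimates and the proof of well-posedness.

\medskip
\noindent{\bf Notation.} We write $U=(\alpha,u)$, $Y=(\alpha,\nabla\alpha,u)$, $X^r=H^{r+1}\times H^r$ and $D_j=\p_t+u_j\cdot\nabla$. The $L^2$ norm is $\|\cdot\|$. Expressions such as $\alpha u$ and $\dv(\alpha u)$ are formed phase by phase. The set $\CD^r$ of admissible data consists of those $U\in X^r$ for which $\alpha$ takes values in $\CA$ and $\dv(\alpha u)$ takes values in $E$. We fix $s_0>\frac d2+\ell$, so that $s_0>2$, and set
\[
\lambda(U)=\|U\|_{X^{s_0}}+\max_j\|1/\alpha_j\|_{L^\infty}.
\]
Unless stated otherwise, constants $C$ depend only on the system, on the Sobolev indices, and on an upper bound for $\lambda$ along the solutions considered. Time intervals have length at most one. We often use that multiplication maps $H^{r_1}\times H^{r_2}$ to $L^2$ when $r_1,r_2\ge0$ and $r_1+r_2>\frac d2$. The main symbols are collected at the end.

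\section{Solving for the pressure}

We treat the problem together with a family of approximations that have the same structure. Let $V$ be either $V_\infty=L^2(\TT^d;E)$ or the space $V_K$ of $E$-valued trigonometric polynomials with frequencies $|\xi|\le K$. Both $V$ and its orthogonal complement in $L^2(\TT^d;\RR^N)$ are translation invariant. A \emph{$V$-solution} is a solution of (M) such that
\[
U\in L^\infty_tX^{s_0}\cap W^{1,\infty}_tX^0,\quad \inf\alpha_j>0,\quad \nabla p\in L^\infty_tL^2,\quad
\alpha(t)-\alpha^*\in V,\quad p(t)\perp V .
\]
We normalize $p$ to have mean zero. By a solution of (M, C) we mean a $V_\infty$-solution. All estimates in Sections 2 and 3 are uniform in $V$.

Put $c_j=\alpha_j/\rho_j$. The two equations in (M) give
\[
\p_t^2\alpha_j=\dv(c_j\nabla p_j+G_j),\qquad
G_j=\dv(\alpha_ju_j\otimes u_j)+c_j(\nabla\mu_j-f_j).
\]
Since $\alpha-\alpha^*$ stays in $V$,
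\begin{equation}\label{E:p}
\sum_j\int(c_j\nabla p_j+G_j)\cdot\nabla q_j\,dx=0\qquad\text{for all }q\in H^1,\ q\perp V.
\end{equation}
For any $G\in L^2$, the Lax--Milgram lemma gives a unique $p\in H^1$ of mean zero with $p\perp V$ that satisfies \eqref{E:p}. We write $\nabla p=\CT G$. By translation invariance,
\begin{equation}\label{E:dT}
Z\,\CT G=\CT\big(ZG+[Z,c]\,\CT G\big)\qquad\text{for }Z=\p_t^i\p_x^\beta ,
\end{equation}
whenever the terms are regular enough.

\begin{lemma}\label{L:T}
The operator $\CT$ is bounded on $H^r$ for $0\le r\le s_0$, with norm at most $C$. Every $V$-solution satisfies
\begin{equation}\label{E:dt}
\|\p_t\alpha\|_{H^{s_0-1}}+\|\p_tu\|_{H^{s_0-2}}\le C .
\end{equation}
\end{lemma}

\begin{proof}
The choice $q=p$ gives the bound on $L^2$. If $r$ is an integer with $1\le r\le s_0+1$ and $|\beta|\le r$, then
\[
\|[\p^\beta,c]\nabla p\|\le C\|c\|_{H^{s_0+1}}\|\nabla p\|_{H^{r-1}}.
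\]
Induction on $r$ in \eqref{E:dT}, justified by difference quotients, gives the bound for these integers. Interpolation gives the other values of $r$. Finally $\|G\|_{H^{s_0-2}}\le C$, so \eqref{E:dt} follows from (M).
\end{proof}

\section{The geometry of the problem and the linear energy}

\subsection{The Lagrangian picture}
The computations in this subsection are formal. They explain the choice of the norm $X^0$ and are not used in the proofs.

Let $V=V_\infty$. The flow maps of the $N$ fluids move on the manifold $\Gamma$ of those $N$-tuples of maps whose transported fractions lie in $\CA$. This is the multiphase form of Arnold's description of an ideal fluid \cite{Ar,Br,IK}. The kinetic energy $\sum_j\rho_j\int\alpha_j|v_j|^2dx$ makes $\Gamma$ a submanifold of a flat Hilbert space. A displacement $v$ changes the fractions by $a=-\dv(\alpha v)$, and it is tangent to $\Gamma$ when $a$ is $E$-valued. For $f=0$, (M, C) is Newton's equation on $\Gamma$ with potential $\int W\,dx$.

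The second fundamental form of $\Gamma$ is
\[
II(u,v)=-(\nabla p^{u,v}_j/\rho_j)_j,\qquad \nabla p^{u,v}=\CT\dv(\alpha u\otimes v).
\]
By the Gauss equation, the curvature in the plane spanned by $u$ and $v$ is
\[
\sum_j\int\alpha_j\nabla^2p_j^{u,u}(v_j,v_j)-c_j|\nabla p_j^{u,v}|^2\,dx
=-\sum_j\int c_j|\CT(au)_j|^2dx+O\big(\|v\|^2+\|v\|\|a\|\big)
\]
for fixed smooth $u$ and $\alpha$. The negative leading term vanishes when the $u_j$ coincide, and it is the source of the instability, as it is for a sharp interface \cite{SZ}. It is at most $C\|a\|^2$ in size. By (H), the Hessian of the potential is comparable to $\|a\|^2_{H^1}$ at high frequency. We should therefore measure perturbations of $(\alpha,u)$ in $X^0=H^1\times L^2$.

\subsection{The linearized system}
Let $L_\alpha$ be the derivative of the map $\alpha\mapsto\mu$. It is the symmetric operator associated with the form
\[
B_\alpha(a,b)=\int W''(\alpha,\nabla\alpha)\big[(a,\nabla a),(b,\nabla b)\big]dx .
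\]
Let $U$ and $U'$ be two $V$-solutions, possibly equal. Let $B$ and $L$ be the averages of $B_{\alpha'+\theta(\alpha-\alpha')}$ and $L_{\alpha'+\theta(\alpha-\alpha')}$ over $\theta\in[0,1]$; note that $\CA$ is convex. The coefficients of $B$ are Lipschitz in $x$, so (H) and G\aa rding's inequality give
\begin{equation}\label{E:garding}
B(a,a)\ge C^{-1}\|a\|_{H^1}^2-C\|a\|^2\qquad\text{for $E$-valued }a .
\end{equation}
We also have
\begin{equation}\label{E:dtB}
|B(a,a)|+|(\p_tB)(a,a)|\le C\|a\|_{H^1}^2 .
\end{equation}
If $\ell=2$, this holds because $\p_t\alpha$ and $\p_t\nabla\alpha$ are bounded by \eqref{E:dt}, and likewise for $\alpha'$. If $\ell=1$, then $\p_t\alpha$ is bounded and $W_{\zeta\zeta\zeta}=0$. Hence $\p_t\nabla\alpha$ always multiplies an undifferentiated factor $a$, and $H^{s_0-2}\cdot H^1\subset L^2$.

The linear system that we need is
\begin{equation}\label{E:lin}
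\begin{cases}
\p_ta_j+\dv(a_ju_j+\alpha'_jv_j)=0,\\
\rho_jD_jv_j+\nabla\big(q_j+(La)_j\big)=h_j,
\end{cases}\qquad a(t)\in V,\quad q(t)\perp V .
\end{equation}

\begin{proposition}\label{P:lin}
Let $(a,v)\in L^\infty_tX^2\cap W_t^{1,\infty}X^0$ solve \eqref{E:lin}, with $q,La\in L^\infty_tH^1$ and $h\in L_t^\infty L^2$. Then
\[
\|(a,v)(t)\|_{X^0}\le C\Big(\|(a,v)(0)\|_{X^0}+\int_0^t\|h\|\,dt'\Big).
\]
\end{proposition}

\begin{proof}
Decompose
\[
v_j=\nabla\phi_j+z_j,\qquad \dv(\alpha'_jz_j)=0,\qquad\int\phi_j\,dx=0 .
\]
The two parts are orthogonal in $L^2(\alpha_j'dx)$. Elliptic regularity gives $\phi_j\in L_t^\infty H^2\cap W_t^{1,\infty}H^1$, which justifies the computations below. Put $J_j=\alpha_j'\nabla\phi_j+a_ju_j$ and
\[
\psi_j=\rho_jD_j\phi_j+q_j+(La)_j .
\]
Then \eqref{E:lin} becomes
\begin{equation}\label{E:split}
\p_ta_j=-\dv J_j,\qquad \rho_jD_jz_j+\nabla\psi_j=\tilde h_j,
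\end{equation}
where $\tilde h_j=h_j+\rho_j\sum_l(\nabla u^l_j)\,\p_l\phi_j$ satisfies $\|\tilde h\|\le\|h\|+C\|v\|$.

\smallskip\noindent{\it The solenoidal part.} We drop the index $j$ and put $y=\alpha'z$. Then
\[
\alpha'Dz=\big(\p_ty+u\cdot\nabla y-y\cdot\nabla u+y\dv u\big)+\big(y\cdot\nabla u-y\dv u-z\,D\alpha'\big).
\]
Since $\dv y=0$, the first bracket has components $\p_ty^i+\sum_l\p_l(u^ly^i-y^lu^i)$, so it is divergence free. The second bracket is bounded by $C|z|$. Pairing the second equation of \eqref{E:split} with $\alpha'\nabla\psi$, and then with $\alpha'z$, we find
\begin{equation}\label{E:psi}
\|\nabla\psi\|\le C(\|h\|+\|v\|),\qquad
\frac d{dt}\int\alpha'|z|^2dx\le C(\|h\|+\|v\|)\|v\| .
\end{equation}

\smallskip\noindent{\it The gradient part.} Define
\[
H=\sum_j\rho_j\int\Big(\frac12\alpha_j'|\nabla\phi_j|^2+a_j\,u_j\cdot\nabla\phi_j\Big)dx+\frac12B(a,a).
\]
Let $e$ be the part of $dH/dt$ in which the derivative falls on $\alpha'$, $u$ or $B$. By \eqref{E:dt}, \eqref{E:dtB} and the bound $\|a_j\p_tu_j\|\le C\|a\|_{H^1}$, we have $|e|\le C\|(a,v)\|_{X^0}^2$. The remaining part is
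\begin{align*}
\frac{dH}{dt}-e&=\sum_j\int\rho_jJ_j\cdot\nabla\p_t\phi_j+\p_ta_j\big(\rho_ju_j\cdot\nabla\phi_j+(La)_j\big)\,dx\\
&=\sum_j\int\p_ta_j\,(\psi_j-q_j)\,dx=\sum_j\int J_j\cdot\nabla\psi_j\,dx .
\end{align*}
Here we used $\p_ta=-\dv J$ twice, and $q$ dropped out because $\p_ta\in V$. By \eqref{E:psi}, the last expression is at most $C(\|h\|+\|v\|)\|(a,v)\|_{X^0}$.

\smallskip\noindent{\it Conclusion.} We have $\frac d{dt}\|a\|^2=2\sum_j\int J_j\cdot\nabla a_j\,dx\le C\|(a,v)\|^2_{X^0}$. By \eqref{E:garding} and Young's inequality, if $C_*$ is a large constant then
\[
\tilde H=H+\sum_j\int\alpha_j'|z_j|^2dx+C_*\|a\|^2
\]
is equivalent to $\|(a,v)\|_{X^0}^2$. We have shown that $d\tilde H/dt\le C\tilde H+C\|h\|\tilde H^{1/2}$, and Gronwall's lemma finishes the proof.
\end{proof}

The first equation of \eqref{E:lin} has no source term. To put a derivative of (M) in this form, the commutators from the continuity equation must be absorbed into $v$, and their time derivatives then enter $h$. For $n$ spatial derivatives, one such commutator is $\nabla\alpha\,\p_x^{n-1}u$. A time derivative costs two spatial ones, so this loses a derivative. No such loss occurs for $\p_t^{n/2}$, which is the derivative we use.

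\section{Main results}

\noindent{\bf The energy and the statements.} Let $\omega_j=\curl u_j$ be the matrix with entries $\p_lu_j^{l'}-\p_{l'}u_j^l$.

\begin{defi}\label{D:energy}
Let $n=2k\ge s_0+1$ be an even integer. For a smooth $V$-solution put
\[
a=\p_t^k\alpha,\qquad v=\p_t^ku+\frac g\alpha,\qquad
g=\sum_{0<i<k}\binom ki\p_t^i\alpha\,\p_t^{k-i}u,
\]
so that $\p_t^k(\alpha u)=au+\alpha v$. The energy of order $n$ is
\[
\CE_n=1+\|(a,v)\|_{X^0}+\|\omega\|_{H^{n-1}} .
\]
\end{defi}

\begin{proposition}\label{P:energy}
Smooth $V$-solutions satisfy, with $C$ independent of $V$,
\begin{gather}
C^{-1}\CE_n\le1+\|U\|_{X^n}\le C\CE_n,\label{E:equiv}\\
\|U(t)\|_{X^n}\le C\big(1+\|U(0)\|_{X^n}\big).\label{E:tame}
\end{gather}
\end{proposition}

\begin{theorem}\label{T:main}
Assume {\rm(H)}. Let $\frac d2+\ell<s_1\le s$ and $M\ge1$. There is $T>0$, depending only on $M$, $s_1$ and the system, such that the following holds on the set of $U_0\in\CD^s$ with $\|U_0\|_{X^{s_1}}\le M$ and $\min_{j,x}\alpha_{0,j}\ge1/M$.
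\begin{enumerate}
\item The problem {\rm(M, C)} has a unique solution on $[0,T]$ with $U(0)=U_0$. It belongs to $C([0,T];X^s)$, and
\[
\sup_{t\le T}\|U(t)\|_{X^s}\le C(M,s)\big(1+\|U_0\|_{X^s}\big).
\]
\item The map $U_0\mapsto U$ is continuous from $X^s$ to $C([0,T];X^s)$, and Lipschitz from $X^0$ to $C([0,T];X^0)$.
\end{enumerate}
In particular, smooth data give smooth solutions, and a solution can be continued in $X^s$ as long as $\|U\|_{X^{s_1}}+\max_j\|1/\alpha_j\|_{L^\infty}$ stays bounded.
\end{theorem}

Uniqueness holds in the class of solutions defined in Section 2, for any $s_0\in(\frac d2+\ell,s_1)$.

The proofs require three lemmas. The first two count derivatives in such a way that every estimate is linear in the top norm. Fix $n$ as in Definition \ref{D:energy}, a smooth $V$-solution and a time, and put
\[
R=(1+\|U\|_{X^n})^{1/(n-s_0)} .
\]
For an integer $0\le m\le n$ we write $w\in\CO_m$ if
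\[
\|w\|_{H^r}\le CR^{(r+m-s_0)_+}\qquad\text{for all real }0\le r\le n-m .
\]
These classes increase with $m$, and $\p_x$ maps $\CO_m$ to $\CO_{m+1}$. Interpolation between $X^{s_0}$ and $X^n$ gives $Y\in\CO_0$. Moser's estimate then gives $\Phi(Y)\in\CO_0$ for every smooth function $\Phi$. We will use that
\begin{equation}\label{E:top}
\|w\|\le C(1+\|U\|_{X^n})\ \text{ if }w\in\CO_n,\qquad
\|w\|\le C\delta\ \text{ if }w\in\CO_{n-1},
\end{equation}
where $\delta=R^{n-1-s_0}$ is a power of $1+\|U\|_{X^n}$ with exponent less than one.

\begin{lemma}\label{L:prod}
{\rm(a)} If $w_1\in\CO_{m_1}$, $w_2\in\CO_{m_2}$ and $m=\max(m_1,m_2,m_1+m_2-\ell)\le n$, then $w_1w_2\in\CO_m$.

{\rm(b)} The operator $\CT$ maps $\CO_m$ to $\CO_m$.
\end{lemma}

Thus orders add at worst. One unit is gained when $m_1,m_2\ge1$, and two units are gained when $\ell=2$ and $m_1,m_2\ge2$.

\begin{proof}
(a) Let $\kappa=s_0-\ell>\frac d2$ and $\theta_i=\min(\kappa,(m_i-\ell)_+)$. Split the Fourier series of $w_1w_2$ according to which factor has the larger frequency. Young's convolution inequality gives, for $0\le r\le n-m$,
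\[
\|w_1w_2\|_{H^r}\le C\|w_1\|_{H^{r+\theta_2}}\|w_2\|_{H^{\kappa-\theta_2}}+C\|w_1\|_{H^{\kappa-\theta_1}}\|w_2\|_{H^{r+\theta_1}} .
\]
By symmetry it is enough to treat the first term. Note that $\theta_2+m_1\le m$. If $m_2\le s_0$, then $\kappa-\theta_2+m_2\le s_0$, so the norm of $w_2$ is bounded and the term is at most $CR^{(r+m-s_0)_+}$. If $m_2>s_0$, then $\theta_2=\kappa$, and the term is bounded by $C$ times $R$ to the power
\[
(r+m_1-\ell)_++m_2-s_0\le r+m-s_0 .
\]

(b) We use downward induction on $m$. The case $m=n$ is the $L^2$ bound of Lemma \ref{L:T}. Let $m<n$ and $G\in\CO_m$. Lemma \ref{L:T} gives the required estimate of $\CT G$ for $0\le r\le1$. By the induction hypothesis $\CT G\in\CO_{m+1}$. Since $\p_lc\in\CO_0$, the hypothesis also gives
\[
\p_l\CT G=\CT\big(\p_lG+(\p_lc)\CT G\big)\in\CO_{m+1}.
\]
This is the estimate for $1\le r\le n-m$.
\end{proof}

\begin{lemma}\label{L:deriv}
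Give $Z=\p_t^i\p_x^\beta$ the weight $|Z|=2i+|\beta|$. If $1\le|Z|\le n$ and $\Phi$ is smooth, then
\[
Z\Phi(Y)\in\CO_{|Z|},\qquad Z\alpha\in\CO_{|Z|-1},\qquad Z\Phi(Y)-\Phi'(Y)ZY\in\CO_{|Z|-1}.
\]
\end{lemma}

\begin{proof}
We first show by induction that $\p_t^iY\in\CO_{2i}$ for $i\le k$. Suppose that this is known up to some $i<k$. By the chain rule and Lemma \ref{L:prod}(a), $\p_t^{i'}\Phi(Y)\in\CO_{2i'}$ for $i'\le i$ and every smooth $\Phi$. Hence
\[
\p_t^{i+1}\alpha=-\dv\p_t^i(\alpha u)\in\CO_{2i+1}.
\]
Each term of $\nabla\mu$ and of $G$ is a smooth function of $Y$ times at most two spatial derivatives of another such function. So $\p_t^{i'}\nabla\mu$ and $\p_t^{i'}G$ belong to $\CO_{2i'+2}$. Applying \eqref{E:dT} and Lemma \ref{L:prod} successively for $i'=0,\dots,i$, we get $\p_t^{i'}\nabla p\in\CO_{2i'+2}$. The momentum equation now gives $\p_t^{i+1}u\in\CO_{2i+2}$, which completes the induction.

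The first assertion follows from the chain rule. The second has just been proved when $\beta=0$, and for $\beta\ne0$ it holds because $\nabla\alpha$ is a component of $Y$. Finally, every term of $Z\Phi(Y)-\Phi'(Y)ZY$ is a smooth function of $Y$ times at least two derivatives of $Y$, whose weights are positive and add up to $|Z|$. Lemma \ref{L:prod}(a) therefore gains one unit.
\end{proof}

\begin{lemma}\label{L:galerkin}
Let $K<\infty$, and let $U_0$ be smooth with $\alpha_{0,j}>0$, $\alpha_0-\alpha^*\in V_K$ and $\dv(\alpha_0u_0)\in V_K$. There is a smooth $V_K$-solution with data $U_0$ on a time interval whose length depends only on $K$ and on a bound for $\lambda(U_0)$.
\end{lemma}

\begin{proof}
Let $\PP$ be the Leray projection, and let $\Pi$ be the orthogonal projection onto the elements of $V_K$ with mean zero. We take as unknowns $\alpha\in\alpha^*+V_K$, a function $\eta$ in the range of $\Pi$, and divergence free fields $b_j$. Put $\mathcal N_j=-\dv(\alpha_j\nabla\,\cdot\,)$ and
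\[
u_j=b_j+\nabla\chi_j,\qquad \chi_j=\mathcal N_j^{-1}(\eta_j+b_j\cdot\nabla\alpha_j),
\]
where $\mathcal N_j^{-1}$ acts on functions of mean zero. Then $\dv(\alpha u)=-\eta$. A $V_K$-solution is obtained by solving
\begin{gather*}
\p_t\alpha=\eta,\qquad \p_tb_j+\PP\big(u_j\cdot\nabla u_j-f_j/\rho_j\big)=0,\\
\Pi\Big(\rho_j\p_t\chi_j+\Delta^{-1}\dv(\rho_ju_j\cdot\nabla u_j-f_j)+\mu_j\Big)_j=0 .
\end{gather*}
Indeed, we may take $-p$ to be the expression to which $\Pi$ is applied, with its mean removed. We have
\[
\p_t\chi_j=\mathcal N_j^{-1}\big(\p_t\eta_j+\p_tb_j\cdot\nabla\alpha_j+b_j\cdot\nabla\eta_j+\dv(\eta_j\nabla\chi_j)\big),
\]
and $\Pi\operatorname{diag}(\rho_j\mathcal N_j^{-1})$ is positive definite on the range of $\Pi$. So the last equation determines $\p_t\eta$.

Truncating the equation for $b$, and its data, to frequencies $|\xi|\le K'$ gives a system of ordinary differential equations. Since $\alpha$ and $\eta$ lie in finite-dimensional spaces of smooth functions, $\|\nabla\chi\|_{H^{r+1}}\le C_r(1+\|b\|_{H^r})$. Therefore every term in the equation for $b_j$, except $u_j\cdot\nabla b_j$, is of order zero in $b$. The usual commutator estimate for the transport term gives
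\[
\frac d{dt}\|b\|_{H^r}\le C_r(1+\|b\|_{H^r}),\qquad r\ge s_0 .
\]
Here $C_r$ depends on $K$ and on bounds for $\|\alpha\|$, $\|\eta\|$, $1/\alpha_j$ and $\|b\|_{H^{s_0}}$, but not on $K'$. The same quantities bound $\|\p_t\eta\|$. The truncated solutions thus exist on a common interval of the stated length, where they are bounded in every $H^r$. Letting $K'\to\infty$ along a subsequence gives a smooth solution.
\end{proof}

\medskip
\noindent{\bf Proof of Proposition \ref{P:energy}.} The two factors in each term of $g$ have orders $2i-1\ge1$ and $n-2i\ge2$. Those in each term of $\p_tg$ have orders $2i-1$ and $n+2-2i$, with $1\le i\le k$. By Lemmas \ref{L:prod} and \ref{L:deriv},
\begin{equation}\label{E:g}
g\in\CO_{n-2},\qquad \p_tg\in\CO_n .
\end{equation}
Together with $\p_t^kY\in\CO_n$, this proves the first inequality in \eqref{E:equiv}.

\smallskip\noindent{\it Recovery of spatial derivatives.} Put $A_i=\|\p_t^iU\|_{X^{n-2i}}$. By \eqref{E:g} and \eqref{E:top}, $A_k\le\CE_n+C\delta$. We claim that
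\begin{equation}\label{E:rec}
A_i\le C\big(A_{i+1}+\delta+\|\omega\|_{H^{n-1}}\big),\qquad0\le i<k .
\end{equation}
Let $r=n-2i\ge2$. Lemma \ref{L:deriv} gives $\|\p_t^iU\|_{X^{r-1}}\le C\delta$. So it suffices to estimate $\nabla Zu$ and $\nabla^2Z\alpha$ in $L^2$ for $Z=\p_t^i\p_x^\beta$ with $|\beta|=r-1$. Note that $|Z|=n-1$.

Apply $Z$ to $\p_t\alpha+u\cdot\nabla\alpha+\alpha\dv u=0$. The term $Z(u\cdot\nabla\alpha)$ is in $\CO_{n-1}$, because $u\cdot\nabla\alpha$ is a function of $Y$. So is $[Z,\alpha]\dv u$, because each of its terms contains a derivative of $\alpha$. Hence
\[
\|\dv Zu\|\le C\big(\|\p_t^{i+1}\alpha\|_{H^{r-1}}+\delta\big)\le C(A_{i+1}+\delta).
\]
If $i=0$, then $\|\curl Zu\|\le\|\omega\|_{H^{n-1}}$. If $i\ge1$, we use
\begin{equation}\label{E:curl}
\p_t\omega_j=\curl\big(f_j/\rho_j-u_j\cdot\nabla u_j\big).
\end{equation}
As $\p_t^{i-1}(f_j/\rho_j-u_j\cdot\nabla u_j)\in\CO_{2i-1}$, it gives $Z\omega\in\CO_{2i-1+r}=\CO_{n-1}$. The divergence and the curl control $\|\nabla Zu\|$, which is therefore bounded by the right side of \eqref{E:rec}.

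Next let $y=Z\alpha$. Then $y\in V$ and $\nabla y\in\CO_{n-1}$. Lemma \ref{L:deriv}, applied with the operators $Z$ and $\p_lZ$, shows that
\[
Z\mu+\sum_{l,l'}W_{\zeta_l\zeta_{l'}}\p_l\p_{l'}y\in\CO_{n-1}.
\]
Write $\p_x^\beta=\p_\nu\p_x^{\beta'}$, and apply $\p_t^i\p_x^{\beta'}$ to the $\nu$-th component of the momentum equation. We obtain
\[
\sum_{l,l'}W_{\zeta_l\zeta_{l'}}\p_l\p_{l'}y-\rho\,\p_x^{\beta'}\p_t^{i+1}u^\nu-Zp\in\CO_{n-1}.
\]
Pair this with $\Delta y\in V$, which removes $Zp$. The coefficients $W_{\zeta_l\zeta_{l'}}$ are Lipschitz in $x$. Two integrations by parts therefore turn the first term into
\[
\sum_{l,l',l''}\int W_{\zeta_l\zeta_{l'}}\p_{l'}\p_{l''}y\cdot\p_l\p_{l''}y\,dx+O\big(\|\nabla y\|\|\nabla^2y\|\big).
\]
By G\aa rding's inequality, this is at least $C^{-1}\|\nabla^2y\|^2-C\|\nabla y\|^2$. Hence
\[
\|\nabla^2y\|\le C\big(\|\p_t^{i+1}u\|_{H^{r-2}}+\delta\big)\le C(A_{i+1}+\delta),
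\]
and \eqref{E:rec} is proved.

Iterating \eqref{E:rec} gives $1+\|U\|_{X^n}\le C(\CE_n+\delta)$. Young's inequality absorbs $\delta$ into the left side, and \eqref{E:equiv} follows.

\smallskip\noindent{\it The vorticity.} For $|\beta|\le n-1$, \eqref{E:curl} gives
\[
D_j\p^\beta\omega_j=\p^\beta\curl f_j/\rho_j-[\p^\beta\curl,u_j\cdot\nabla]u_j .
\]
Each term of the commutator has two factors whose orders are positive and add up to at most $n+1$. So the right side is in $\CO_n$, and
\begin{equation}\label{E:omega}
\frac d{dt}\|\omega\|_{H^{n-1}}\le C(1+\|U\|_{X^n}).
\end{equation}

\smallskip\noindent{\it The highest time derivative.} Apply $\p_t^k$ to (M). The pair $(a,v)$ of Definition \ref{D:energy} solves \eqref{E:lin} with $U'=U$, $q=\p_t^kp$ and
\[
h_j=\p_t^kf_j-\rho_j[\p_t^k,u_j\cdot\nabla]u_j+\rho_jD_j(g_j/\alpha_j)-\nabla\big(\p_t^k\mu-La\big)_j .
\]
We check that $h\in\CO_n$. For the first term this is Lemma \ref{L:deriv}. In the second, the factors have the positive orders $2i$ and $n+1-2i$, with $1\le i\le k$. The third is covered by \eqref{E:g} and $D_j\alpha_j\in\CO_1$. For the last term, write
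\[
\p_t^k\mu-La=Q_0-\sum_l\p_lQ_l ,
\]
where $Q_0$ and $Q_l$ are the remainders $\p_t^k\Phi(Y)-\Phi'(Y)\p_t^kY$ for $\Phi=W_\alpha$ and $\Phi=W_{\zeta_l}$. Lemma \ref{L:deriv} gives $Q_0\in\CO_{n-1}$, and we need $Q_l\in\CO_{n-2}$. Each term of $Q_l$ contains at least two differentiated factors.
\begin{itemize}
\item If $\ell=2$, these factors lie in classes $\CO_{2i}$ with $i\ge1$, whose orders add up to $n$. Lemma \ref{L:prod}(a) gains two units.
\item If $\ell=1$, then $W_{\zeta_l}$ is affine in $\zeta$, so one of the factors is $\p_t^i\alpha\in\CO_{2i-1}$ with $i\ge1$. The orders are positive and add up to at most $n-1$. Lemma \ref{L:prod}(a) gains one more unit.
\end{itemize}
Thus $\|h\|\le C(1+\|U\|_{X^n})$. Proposition \ref{P:lin}, \eqref{E:omega} and \eqref{E:equiv} now give
\[
\CE_n(t)\le C\CE_n(0)+C\int_0^t\CE_n\,dt' .
\]
Gronwall's lemma and \eqref{E:equiv} yield \eqref{E:tame}.\hfill$\square$

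\medskip
\noindent{\bf Proof of Theorem \ref{T:main}.} Fix $s_0\in(\frac d2+\ell,s_1)$. Let $P_K$ be the projection onto frequencies $|\xi|\le K$. The constraints defining $\CD^r$ are linear in $\hat U=(\alpha,\alpha u)$, apart from the positivity of $\alpha$. We therefore regularize data by applying $P_K$ to $\hat U$. When $\lambda$ is bounded, $1+\|U\|_{X^r}$ and $1+\|\hat U\|_{X^r}$ are comparable for $r\ge s_0$, and so are $\|U-U'\|_{X^0}$ and $\|\hat U-\hat U'\|_{X^0}$.

\smallskip\noindent{\it Uniqueness and stability.} Let $U$ and $U'$ be solutions. Then $(a,v)=U-U'$ solves \eqref{E:lin} with $q=p-p'$, since $\alpha u-\alpha'u'=au+\alpha'v$ and $\mu-\mu'=La$. The source is
\[
h_j=f_j(Y)-f_j(Y')-\rho_jv_j\cdot\nabla u_j',\qquad\text{so that }\ \|h\|\le C\|(a,v)\|_{X^0}.
\]
The regularity assumed in Proposition \ref{P:lin} holds because $s_0>2$. That proposition and Gronwall's lemma give
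\begin{equation}\label{E:stab}
\|U(t)-U'(t)\|_{X^0}\le C\|U(0)-U'(0)\|_{X^0}.
\end{equation}

\smallskip\noindent{\it Smooth data.} Let $U_0$ be smooth and admissible, and let $\lambda_0>\lambda(U_0)$. Define $U_0^K$ by $\hat U_0^K=P_K\hat U_0$. For large $K$ these data satisfy the hypotheses of Lemma \ref{L:galerkin} and $\lambda(U_0^K)\le\lambda_0$, and they converge to $U_0$ in $C^\infty$. Repeated use of that lemma gives smooth $V_K$-solutions $U^K$, which exist as long as $\lambda(U^K)\le2\lambda_0$.

Fix an even $n\ge s_0+1$. While $\lambda(U^K)\le2\lambda_0$, the estimates \eqref{E:dt} and \eqref{E:tame} and interpolation give
\[
\|U^K(t)-U_0^K\|_{X^{s_0}}\le Ct^{1-s_0/n}\big(1+\|U_0\|_{X^n}\big)^{s_0/n}.
\]
Hence $\lambda(U^K)<2\lambda_0$ on an interval whose length depends only on $\lambda_0$ and $\|U_0\|_{X^n}$. On this interval \eqref{E:tame}, used with all larger even $n$, and Lemma \ref{L:deriv} bound every derivative of $U^K$, uniformly in $K$. By (M), the same is true of $\nabla p^K$. A subsequence converges to a smooth solution of (M). Its pressure is orthogonal to every $V_K$, so (C) holds. By \eqref{E:tame}, this solution can be continued as long as $\lambda$ stays bounded.

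\smallskip\noindent{\it Data of finite regularity.} Let $U_0$ be as in the theorem, and define $U_0^i$ by $\hat U^i_0=P_{2^i}\hat U_0$. There are $i_0$ and $\lambda_0$, depending only on $M$, such that for $i\ge i_0$ these data are smooth and admissible, with $\lambda(U_0^i)\le\lambda_0$. Let $U^i$ be the corresponding smooth solutions.

For $r\in\{s_1,s\}$ take an even $n\ge r+1$. Put $d_0=1+\|P_1\hat U_0\|_{X^0}$ and
\[
d_i=2^{ir}\|(P_{2^i}-P_{2^{i-1}})\hat U_0\|_{X^0}\quad(i\ge1),\qquad
e_i=\sum_{i'\ge0}2^{-(n-r)|i-i'|}d_{i'} .
\]
Then $e_{i+1}$ is comparable to $e_i$, and $\|e\|_{\ell^2}\le C(1+\|U_0\|_{X^r})$. Moreover,
\[
1+\|U_0^i\|_{X^n}\le C2^{i(n-r)}e_i,\qquad \|U_0^{i+1}-U_0^i\|_{X^0}\le C2^{-ir}e_i .
\]
Fix $I>i_0$, and consider a time interval $[0,t_*]$ on which $U^{i_0},\dots,U^I$ all exist and satisfy $\lambda\le2\lambda_0$. There \eqref{E:tame} and \eqref{E:stab} give
\[
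\|U^i(t)\|_{X^n}\le C2^{i(n-r)}e_i\quad(i\le I),\qquad
\|U^{i+1}(t)-U^i(t)\|_{X^0}\le C2^{-ir}e_i\quad(i<I).
\]
It follows that the part of $U^{i+1}-U^i$ at frequency about $2^{i'}$ has $X^r$ norm at most $C2^{-\epsilon|i-i'|}e_i$, where $\epsilon=\min(r,n-r)$. Summing over $i$ and using Young's inequality for sequences, we obtain
\begin{equation}\label{E:env}
\|U^{I_2}(t)-U^{I_1}(t)\|_{X^r}\le C\Big(\sum_{i\ge I_1}e_i^2\Big)^{1/2},\qquad i_0\le I_1\le I_2\le I .
\end{equation}
Adding the bound for $U^{i_0}$ gives
\begin{equation}\label{E:bound}
\|U^i(t)\|_{X^r}\le C(1+\|U_0\|_{X^r}),\qquad i_0\le i\le I .
\end{equation}

First take $r=s_1$. By \eqref{E:bound}, \eqref{E:dt} and interpolation,
\[
\|U^i(t)-U_0^i\|_{X^{s_0}}\le C(M)\,t^{1-s_0/s_1}.
\]
So there is $T>0$, depending only on $M$ and $s_1$, such that the bound $\lambda\le2\lambda_0$ improves to a strict inequality for $t\le T$. Smooth solutions continue while $\lambda$ is bounded, and $T$ does not depend on $I$. Hence all the $U^i$ exist on $[0,T]$ and satisfy $\lambda\le2\lambda_0$ there.

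Now take $r=s$. By \eqref{E:env}, $U^i$ converges in $C([0,T];X^s)$ to a limit $U$ with $U(0)=U_0$. By \eqref{E:p}, $\nabla p^i$ converges in $C([0,T];L^2)$. Thus $U$ solves (M, C), and \eqref{E:bound} gives the estimate in (1).

\smallskip\noindent{\it Continuous dependence.} Lipschitz dependence in $X^0$ is \eqref{E:stab}. Suppose that $U_{0,\nu}\to U_0$ in $X^s$ within the set of the theorem. The corresponding sequences $e^\nu$ converge to $e$ in $\ell^2$. By \eqref{E:env}, $U^I_\nu\to U_\nu$ in $C([0,T];X^s)$ as $I\to\infty$, uniformly in $\nu$. For fixed $I$, the solutions $U_\nu^I$ are bounded in $X^n$ and converge to $U^I$ in $X^0$, by \eqref{E:stab}. They therefore converge in $C([0,T];X^s)$. It follows that $U_\nu\to U$ in $C([0,T];X^s)$.

The last assertion of the theorem holds because $T$ depends neither on $s$ nor on $\|U_0\|_{X^s}$.\hfill$\square$

\bigskip
\noindent{\bf List of symbols}

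\noindent
$E$, $\CA$: the subspace and the convex set in the constraint (C).\\
$\ell$: $1$ for energies quadratic in $\nabla\alpha$, and $2$ otherwise.\\
$U=(\alpha,u)$, $\hat U=(\alpha,\alpha u)$, $Y=(\alpha,\nabla\alpha,u)$.\\
$X^r=H^{r+1}\times H^r$; $\CD^r$: the admissible data in $X^r$.\\
$\lambda(U)$: the control norm, defined with the index $s_0$.\\
$D_j$, $\omega_j$: the material derivative and the vorticity of the $j$-th fluid.\\
$V$: the space to which $\alpha-\alpha^*$ is confined, $V_\infty$ or $V_K$.\\
$\CT$: the operator that gives $\nabla p$ in \eqref{E:p}.\\
$B$, $L$: the Hessian of the capillary energy, as a form and as an operator.\\
$\CE_n$: the energy of order $n$.\\
$\CO_m$, $|Z|$: the quantities of order $m$, and the weight of a derivative $Z$.

\end{document}
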